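# Stable Bayes-like estimation in arbitrary density models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ρ-posterior of Baraud and Birgé is stable: replacing one observation multiplies the probability of any event by a bounded factor. Its risk bound pays for this with a term that depends on the prior and is unbounded on non-compact models. We determine when this price must be paid, with no structural assumption on the model. Under exact stability, the best Hellinger rate in every model is the one given by the metric dimension, and a ρ-posterior attains it. Once an additive error $\delta$ is allowed, the metric dimension is no longer needed. Any estimator with exponential deviations under the model can be turned into an $(\varepsilon,\delta)$-stable posterior which is robust to misspecification and does with $n$ observations what the estimator does with $\varepsilon n/\log(n/\delta)$. This loss does not depend on the dimension of the model and cannot be reduced in general. Since stability is differential privacy, the result is also a rate-preserving reduction from private to ordinary density estimation.

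## 1. Introduction

This paper asks which density models admit a posterior distribution that is both accurate and insensitive to every single observation. The question comes from the ρ-posterior of Baraud and Birgé (2020), hereafter BB. They replace log-likelihood ratios by the bounded statistic

$$
\Psi(x,t,t')=\sum_{i=1}^n\frac{\sqrt{t'(x_i)}-\sqrt{t(x_i)}}{\sqrt{t'(x_i)}+\sqrt{t(x_i)}}\qquad(0/0=0),
$$

and give the posterior $\pi_x$ a density proportional to $\exp[-\beta\sup_{t'}\Psi(x,t,t')]$ with respect to the prior $\pi$. Changing one observation multiplies any posterior probability by at most $e^{4\beta}$. A single outlier can therefore carry away the Bayes posterior, but not this one.

The same boundedness has a cost. Take the uniform distributions on $(0,\theta]$, $\theta>0$. This model contains infinitely many disjoint Hellinger balls of radius $1/4$, so one of them has prior mass below $e^{-3\beta n}$. Since $d\pi_x/d\pi\le e^{2\beta n}$, that ball has posterior mass below $e^{-\beta n}$, whatever the data. No prior gives a uniform risk bound, even in this one-parameter model. The later constructions of Baraud (2024) and Khribch and Alquier (2026) also have bounds involving the prior. By contrast, the ρ-estimators of Baraud, Birgé and Sart (2017) need no prior and handle many non-compact models, but come with no such stability.

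Call a posterior $(\varepsilon,\delta)$-*stable* if

$$
\pi_x(A)\le e^{\varepsilon}\pi_{x'}(A)+\delta \tag{1}
$$

for all events $A$ and all samples $x,x'$ that differ in one observation. We obtain the following answers, valid for arbitrary models.

- For $\delta=0$ and $\varepsilon=1$, the rate that Le Cam (1973) and Birgé (1983, 2006) derive from the metric dimension cannot be improved by any stable procedure. A ρ-posterior attains it.
- For $\delta>0$, every exponential deviation bound valid under the model is attained by a stable posterior, at the cost of a factor $\varepsilon^{-1}\log(n/\delta)$ in the sample size. No entropy, VC dimension or prior mass is involved.
- This posterior is robust to misspecification and to non-identically distributed data, even if the initial estimator is not.
- The factor $\varepsilon^{-1}\log(n/\delta)$ is necessary, and exponential deviations cannot be replaced by a bound on the risk.

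Inequality (1) says that a draw from $\pi_x$ is differentially private (Dwork et al., 2006). The ρ-posterior is an instance of the exponential mechanism of McSherry and Talwar (2007). For $\delta=0$, Bun et al. (2019) relate private estimation in total variation to covering and packing numbers, and Canonne et al. (2019) solve the case of two hypotheses.

For $\delta>0$, Asi, Ullman and Zakynthinou (2023) and Hopkins et al. (2023) convert robust estimators into private ones, at a cost governed by volumes in a finite-dimensional parameter space. Afzali, Ashtiani and Liaw (2024) use locally small covers. The closest result is that of Afzali et al. (2026), who prove that every class learnable in total variation is privately learnable, also in the agnostic setting. What we claim as new is the preservation of the *rate*, with the optimal dimension-free loss. By Proposition 2, this cannot follow from any reduction that uses only the sample complexity at a fixed confidence level.

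Several ingredients are borrowed. We couple samples from all densities through one Poisson process (Angel and Spinka, 2019; see Bun et al., 2023, for correlated sampling in privacy). We average over disjoint groups (Nissim, Raskhodnikova and Smith, 2007), threshold noisy counts (Korolova et al., 2009), and decode by resilience (Steinhardt, Charikar and Valiant, 2018).

On their own, these steps lose a power of the dimension, because one observation may change a whole synthetic sample. The step that removes this loss is Lemma 2, applied to the score (8). It is related to stability through strong convexity (Kothari, Manurangsi and Velingker, 2022) and to the convex-envelope proof of Kirszbraun's theorem (Azagra, Le Gruyer and Mudarra, 2021).

Our posterior is not the update of a subjective prior. We prove no Bernstein–von Mises theorem for it, give no efficient algorithm, and make no attempt to obtain small constants.

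Section 2 sets out the framework and Section 3 gives examples. The main results are in Section 4 and the construction is in Section 5. Sections 6 to 8 contain the proofs.

## 2. Framework, notations and basic assumption

### 2.1. The observations and the loss

We observe independent variables $X_1,\dots,X_n$ with densities $\mathbf s=(s_1,\dots,s_n)$ with respect to a known σ-finite measure $\mu$ on $\mathscr X$. A model $\overline S$ is a set of densities. We write

$$
h^2(t,u)=\frac12\int(\sqrt t-\sqrt u)^2d\mu,\qquad h^2(\mathbf s,t)=\frac1n\sum_{i=1}^nh^2(s_i,t),
$$

and $h(\mathbf s,\overline S)=\inf_{t\in\overline S}h(\mathbf s,t)$. The closed Hellinger ball with center $u$ and radius $r$ is $\mathscr B(u,r)$.

A *posterior* is a Markov kernel $x\mapsto\pi_x$ from $\mathscr X^n$ to $\overline S$, for a σ-algebra containing the balls. We denote by $\widetilde s$ a draw from $\pi_X$, and by $\mathbb P$ the joint law of the data and the draw. Property (1) is preserved by further randomized processing of the draw and by averaging over independent auxiliary variables.

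We shall use two standard inequalities. For product densities,

$$
\Big\|\bigotimes_it_i-\bigotimes_iu_i\Big\|_1\le\Big(8\sum_ih^2(t_i,u_i)\Big)^{1/2}. \tag{2}
$$

Next, let $U$ be a Poisson variable, a sum of independent $[0,1]$-valued variables, or the sum of a sample drawn without replacement from numbers in $[0,1]$. Then $\mathbb Ee^U\le e^{2\mathbb EU}$ (Hoeffding, 1963, Theorem 4, for the last case), so

$$
\mathbb P[U>y]\le\exp(2\mathbb EU-y). \tag{3}
$$

### 2.2. The assumption

Throughout, $0<\varepsilon\le1$, $0<\delta\le1/4$ and

$$
N=\frac{\varepsilon n}{\log(n/\delta)}.
$$

**Assumption 1.** There are a number $\kappa\ge1$, a function $D:\overline S\to[1,+\infty]$, a countable set $S\subset\overline S$ and, for each integer $1\le p\le N$, a measurable estimator $\widehat s_p:\mathscr X^p\to S$, such that

$$
P_t^{\otimes p}\left[h^2(t,\widehat s_p)>\kappa\,\frac{D(t)+\xi}{p}\right]\le e^{-\xi}\qquad\text{for all }t\in\overline S,\ \xi>0. \tag{4}
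$$

Here $P_t=t\cdot\mu$. Inequality (4) is the usual form of the bounds for T- and ρ-estimators. It concerns only i.i.d. data from the model. Countability of $S$ is no restriction for a separable model, since one may round the estimator to a dense sequence.

The letter $C$ denotes constants that depend on $\kappa$ only and may change from line to line.

## 3. A first look at what stable posteriors achieve

Fix $\xi>0$. Theorem 1 below gives $(\varepsilon,\delta)$-stable posteriors with the following properties, each holding with probability at least $1-e^{-\xi}$.

**The uniform model.** The largest of $p$ observations has squared Hellinger error above $y$ with probability $(1-y)^{2p}$. After rounding, Assumption 1 holds with $\kappa=2$ and $D=1$. Hence

$$
h^2(\mathbf s,\widetilde s)\le C\left[h^2(\mathbf s,\overline S)+\frac{1+\xi}{N}\right],
$$

with no restriction on $\theta\in(0,+\infty)$.

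**VC models.** Let $\overline S$ be separable and VC-subgraph with index $V$. The ρ-estimator satisfies (4) with a universal $\kappa$ and $D=V[1+\log_+(N/V)]$ (Baraud and Birgé, 2018, Proposition 7 and Corollary 3). Hence

$$
h^2(\mathbf s,\widetilde s)\le C\left[h^2(\mathbf s,\overline S)+\frac{V[1+\log_+(N/V)]+\xi}{N}\right]. \tag{5}
$$

This covers exponential families with unbounded parameters, and piecewise exponential families on the line with unknown break points. Such models may have infinite Hellinger entropy even locally.

**Shape constraints.** A log-concave density on $\mathbb R$ is within squared Hellinger distance $Cj^{-4}$ of a piecewise log-affine density with $j$ pieces (Baraud and Birgé, 2016). These densities form a model with $V\le Cj$. Taking $j$ of order $N^{1/5}$ in (5) gives the rate $N^{-4/5}\log N$ for fixed $\xi$, uniformly over all log-concave densities.

## 4. The main results

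### 4.1. Approximate stability

**Theorem 1.** *Let Assumption 1 hold with $D(t)\le\overline D$ for all $t\in\overline S$, and let $\xi>0$. There is an $(\varepsilon,\delta)$-stable posterior such that, whatever $\mathbf s$,*

$$
\mathbb P\left[h^2(\mathbf s,\widetilde s)>C\left(h^2(\mathbf s,\overline S)+\frac{\overline D+\xi}{N}\right)\right]\le e^{-\xi}.
$$

To obtain the form used in BB, apply the theorem with $\xi+\xi'$ and use Markov's inequality. With probability at least $1-e^{-\xi}$, the posterior then gives mass at least $1-e^{-\xi'}$ to the corresponding ball.

With one more logarithm, a single posterior matches the estimators at every density and every confidence level. In particular, it inherits their model selection properties.

**Theorem 2.** *Under Assumption 1 there is an $(\varepsilon,\delta)$-stable posterior, whose construction does not use the function $D$, such that for all $\mathbf s$ and all $\xi>0$,*

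$$
\mathbb P\left[h^2(\mathbf s,\widetilde s)>C\inf_{t\in\overline S}\left(h^2(\mathbf s,t)+\frac{(D(t)+\xi)\log(en)}{N}\right)\right]\le e^{-\xi}.
$$

The construction simulates from the model, so $\mu$ must be known. Regression with an unknown design is therefore not covered. It cannot be covered in general, since thresholds on the line are not privately learnable (Alon et al., 2019).

### 4.2. Exact stability

Say that a set is $2r$-separated if its points are at mutual distances larger than $2r$.

**Theorem 3.** *Let $\overline S$ be any model and let $r>0$.*

*(i) Suppose that a $(1,0)$-stable posterior based on $n$ observations satisfies $\mathbb P[h(t,\widetilde s)\le r]\ge3/4$ whenever the data are i.i.d. with density $t\in\overline S$. Then every $2r$-separated set $S'\subset\overline S$ satisfies*

$$
|S'\cap\mathscr B(u,R)|\le2\exp(12nR^2)\quad\text{for all densities }u\text{ and all }R>0. \tag{6}
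$$

*(ii) Conversely, suppose that a maximal $2r$-separated set $S'\subset\overline S$ satisfies (6). Consider the ρ-posterior with uniform prior on $S'$ and $\beta=1/16$, based on $n'\ge3072n$ observations. It is $(1,0)$-stable and, for a universal $C$, all $\mathbf s$ and all $\xi>0$,*

$$
\mathbb P\left[h^2(\mathbf s,\widetilde s)>C\left(h^2(\mathbf s,\overline S)+r^2+\frac{1+\xi}{n'}\right)\right]\le e^{-\xi}.
$$

Condition (6) is a bound of order $1+nr^2$ on Birgé's metric dimension at scale $2r$. Part (ii) is essentially in BB, and part (i) is its converse. Thus, in every model, ρ-posteriors are minimax among exactly stable procedures, up to constants in the radius and the sample size. In particular, none of the uniform bounds in Section 3 survives for $\delta=0$ when the model contains an infinite set separated at a fixed distance.

### 4.3. What cannot be improved

**Proposition 1.** *Let $\overline S$ consist of the distributions on $\mathbb N$ with at most $d+1$ atoms, $d\ge1$. Assumption 1 holds with $\kappa=1$ and $D=d$. If $\varepsilon n\ge4$ and $\delta\le n^{-2}$, then for every $(\varepsilon,\delta)$-stable posterior there is $t\in\overline S$ under which*

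$$
\mathbb P\left[h^2(t,\widetilde s)\ge c\min(1,d/N)\right]\ge1/4,
$$

*where $c>0$ is universal.*

**Proposition 2.** *For each integer $d\ge4$ there is a model with the following properties. For every $n$, its minimax risk for the loss $h^2$ is at most $d^{-1/2}+\sqrt d/n$. For $n\le d/42$, every $(1,1/d)$-stable posterior has maximal risk at least $10^{-4}$.*

Without exponential deviations, stability may therefore square the required sample size.

## 5. Construction of the posterior

We first build a short list of stable estimators, each tuned to a level of accuracy. A ρ-posterior then chooses among them.

### 5.1. The ρ-posterior on a finite list

Given finitely many densities $t_j$ with weights $w_j>0$, and a sample $x$ of size $n'$, set

$$
\pi_x(j)\ \propto\ \frac{w_j}{\max_{j'}w_{j'}\exp[\beta\Psi(x,t_j,t_{j'})]}. \tag{7}
$$

This is the hierarchical ρ-posterior of BB with one-point models. The next lemma is a finite version of their results, which we prove for completeness.

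**Lemma 1.** *Let $0<\beta\le1/16$. The posterior (7) is $(4\beta,0)$-stable. For each $u=t_i$ and $z>0$, with probability at least $1-2e^{-z}$,*

$$
h^2(u,\widetilde s)\le48h^2(\mathbf s,u)+\frac{8(2\log W+3z)}{\beta n'},\qquad W=\sum_j\frac{w_j}{w_i}e^{-\beta n'h^2(u,t_j)/8}.
$$

### 5.2. Coupled synthetic samples

Fix a power of two $a\ge2^{25}\kappa$, and then a power of two $b$ with $\log(eab)\le2^{-10}b$. Set

$$
L=4b,\qquad K=\lceil C_1\varepsilon^{-1}\log(n/\delta)\rceil,
$$

where $C_1\ge1$ depends on $\kappa$ only and is chosen in Section 6.3.

Let $M\ge b$ be a power of two and $m\ge1$ an integer with $KaMm\le n$. Then $aMm\le N$. We define an estimator $\widetilde s_{M,m}$ based on $KaMm$ observations. These are arranged in $K$ groups, each made of $B=aM$ blocks of $m$ observations.

Independently of the data, let $(y_\ell,v_\ell,\tau_\ell)_{\ell\in\mathbb N}$ enumerate a Poisson process on $\mathscr X^m\times\mathbb R_+\times[0,1]$ with intensity $M\,d\mu^{\otimes m}\,dv\,d\tau$. For a density $t$, put

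$$
G(t)=\{\ell:\ v_\ell<t^{\otimes m}(y_\ell)\}.
$$

These sets have three properties.

- $|G(t)|$ is Poisson with mean $M$.
- Given $|G(t)|$, the blocks $y_\ell$, $\ell\in G(t)$, listed by increasing $\tau_\ell$, are i.i.d. with density $t^{\otimes m}$.
- By (2), $|G(t)\triangle G(t')|$ is Poisson with mean at most $M\sqrt{8m}\,h(t,t')$.

Our aim is to release, in a stable way, a set close to $G(t)$ for the unknown $t$.

### 5.3. A stable encoding

Let $\mathcal V$ be the countable family of subsets of $\mathbb N$ with at most $2M$ elements. Enumerate the finitely supported probabilities $\lambda$ on $\mathcal V$ with rational weights, and write $f_\lambda(\ell)=\lambda\{I:\ell\in I\}$. For a bounded function $\phi:\mathcal V\to\mathbb R_+$, set

$$
\Lambda_\phi(\lambda)=\sum_I\lambda(I)\phi(I)-\sum_\ell f_\lambda(\ell)\,[1-f_\lambda(\ell)].
$$

This quantity is at least $-2M$. Define $F(\phi)=f_\lambda$, where $\lambda$ is the first probability in the enumeration with $\Lambda_\phi(\lambda)\le\inf\Lambda_\phi+1$. The entries of $F(\phi)$ lie in $[0,1]$ and sum to at most $2M$. We write $\|\cdot\|$ for the norm of $\ell_2(\mathbb N)$.

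**Lemma 2.** *(i) For all $\phi,\phi'$,*

$$\|F(\phi)-F(\phi')\|^2\le4\big(\|\phi-\phi'\|_\infty+1\big).$$

*(ii) Let $G\in\mathcal V$ and $\rho\ge0$. If $\phi(G)\le\rho$ and $\phi(I)\ge|I\triangle G|-\rho$ for all $I\in\mathcal V$, then*

$$\|F(\phi)-\mathbf 1_G\|^2\le2\rho+1.$$

The bound in (i) does not depend on $M$.

Put $k=M/b$. Let $Y=(Y_1,\dots,Y_B)$ be a group of blocks. For $T\subset\{1,\dots,B\}$ with $|T|=B-k$, let $\widehat s(Y_T)$ be the estimator $\widehat s_{(B-k)m}$ applied to the blocks indexed by $T$. Define the score

$$
\phi_Y(I)=\min_{J\subset\{1,\dots,B\}}\Big\{L(B-|J|)+\max_{T\subset J,\ |T|=B-k}\big|I\triangle G(\widehat s(Y_T))\big|\Big\}, \tag{8}
$$

where an empty maximum is zero. Then $0\le\phi_Y\le LB$. If $Y$ and $Y'$ differ in one block, removing its index from an optimal $J$ shows that

$$
\|\phi_Y-\phi_{Y'}\|_\infty\le L. \tag{9}
$$

Let $\overline F$ be the average of $F(\phi_Y)$ over the $K$ groups.

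### 5.4. Release and decoding

Let $Z_\ell$ be independent $\mathcal N(0,\sigma^2)$ variables with $\sigma^{-2}=128\log(200n/\delta)$, and let $\overline Z_\ell$ be their projections on $[-1/8,1/8]$. Release the finite set

$$
\widehat I=\{\ell:\ \overline F(\ell)+\overline Z_\ell>1/2\}.
$$

For $T\subset\mathbb N$ with $|T|=M/4$, let $\widehat s[T]$ be $\widehat s_{Mm/4}$ applied to the synthetic blocks $y_\ell$, $\ell\in T$, listed by increasing $\tau_\ell$. Put $r^2=12\kappa/m$. Call a set $J\subset\widehat I$ *coherent* if $|J|=M/2$ and the densities $\widehat s[T]$, $T\subset J$, are at mutual distances at most $2r$.

If a coherent set exists, take the first one and its first subset $T$ of size $M/4$, and put $\widetilde s_{M,m}=\widehat s[T]$. Otherwise output a fixed element of $S$. All choices are made in countable families, so the construction is measurable.

**Proposition 3.** *The estimator $\widetilde s_{M,m}$ is $(\varepsilon,\delta)$-stable. There is $c_*>0$, depending on $\kappa$ only, with the following property. Suppose that $t^*\in\overline S$ satisfies $D(t^*)\le M$, and that $\sum_ih^2(s_i,t^*)\le c_*KM$, the sum running over the observations used. Then*

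$$
\mathbb P\left[h^2(t^*,\widetilde s_{M,m})>108\kappa/m\right]\le2^{11}e^{-c_*M}.
$$

### 5.5. The final posterior

Let $\mathcal Q$ be a finite set of powers of two, none smaller than $b$, and put $q=\max(1,|\mathcal Q|)$. For Theorem 1, $\mathcal Q$ has one element, specified in Section 6.4. For Theorem 2, it contains all the powers of two in $[b,n]$.

Call $(M,m)$ *admissible* if $M\in\mathcal Q$, $m$ is a power of two and $KaMm\le n/(4q)$. Summing geometric series shows that $\sum KaMm\le n/2$, the sum running over admissible pairs.

Permute the observations uniformly at random and allot disjoint portions of them to the admissible pairs. Compute each $\widetilde s_{M,m}$ from its portion, with independent auxiliary variables. Then use the remaining $n'\ge n/2$ observations to draw $\widetilde s$ from (7) on this list, with

$$
w_{M,m}=Mm,\qquad\beta=\varepsilon/16.
$$

If no pair is admissible, output a fixed density. The posterior $\pi_x$ is the law of $\widetilde s$ given $X=x$.

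## 6. Proofs of Theorems 1 and 2

### 6.1. Proof of Lemma 1

Changing one observation changes each $\Psi$ by at most 2. It therefore changes each weight in (7), and their sum, by a factor at most $e^{2\beta}$. This proves stability.

For densities $s,u,t$, put $\psi=(\sqrt t-\sqrt u)/(\sqrt t+\sqrt u)$ and $g=\sqrt s-(\sqrt u+\sqrt t)/2$. The parallelogram identity gives

$$
\int g^2d\mu=h^2(s,u)+h^2(s,t)-\tfrac12h^2(u,t).
$$

Expand $s=[g+(\sqrt u+\sqrt t)/2]^2$ and use $|\psi|\le1$. We get

$$
\int\psi s\,d\mu=h^2(s,u)-h^2(s,t)+\int\psi g^2d\mu\le2h^2(s,u)-\tfrac12h^2(u,t),
$$

$$
\int\psi^2s\,d\mu\le h^2(u,t)+2\int g^2d\mu\le6h^2(s,u)+4h^2(u,t).
$$

Since $e^y\le1+y+y^2$ for $|y|\le1$ and $\beta\le1/16$, independence gives

$$
\mathbb Ee^{\beta\Psi(X,u,t)}\le\exp\left\{\beta n'\left[3h^2(\mathbf s,u)-\tfrac14h^2(u,t)\right]\right\}.
$$

Define

$$
V=\sum_j\frac{w_j}{w_i}\exp\left[\beta\Psi(X,u,t_j)+\frac{\beta n'}8h^2(u,t_j)\right].
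$$

Then $\mathbb EV\le e^A$, where $A=3\beta n'h^2(\mathbf s,u)+\log W$.

By antisymmetry of $\Psi$, the unnormalized weight of $j$ in (7) is at most $(w_j/w_i)e^{\beta\Psi(X,u,t_j)}$. That of $i$ is at least $1/V$. Hence

$$
\sum_j\pi_X(j)e^{\beta n'h^2(u,t_j)/8}\le V^2.
$$

Outside an event of probability $e^{-z}$, we have $V\le e^{A+z}$. The posterior probability that $\beta n'h^2(u,t_j)/8$ exceeds $2A+3z$ is then at most $e^{-z}$. ∎

### 6.2. Proof of Lemma 2

The functional $\Lambda_\phi(\lambda)$ is the sum of an affine function of $\lambda$ and of $\|f_\lambda\|^2$. Therefore

$$
\Lambda_\phi\Big(\frac{\lambda+\lambda'}2\Big)=\frac{\Lambda_\phi(\lambda)+\Lambda_\phi(\lambda')}2-\frac14\|f_\lambda-f_{\lambda'}\|^2.
$$

Let $\lambda,\lambda'$ be the probabilities selected for $\phi,\phi'$, and let $\omega=\|\phi-\phi'\|_\infty$. We have

$$
\Lambda_\phi(\lambda)\le\inf\Lambda_\phi+1,\qquad\Lambda_\phi(\lambda')\le\inf\Lambda_\phi+1+2\omega.
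$$

The value at the midpoint is at least $\inf\Lambda_\phi$, and (i) follows.

For (ii), a coordinatewise computation gives

$$
\sum_I\lambda(I)\,|I\triangle G|=\|f_\lambda-\mathbf 1_G\|^2+\sum_\ell f_\lambda(\ell)[1-f_\lambda(\ell)].
$$

Thus $\Lambda_\phi(\lambda)\ge\|f_\lambda-\mathbf 1_G\|^2-\rho$ for every $\lambda$. The point mass at $G$ shows that $\inf\Lambda_\phi\le\rho$. ∎

### 6.3. Proof of Proposition 3

**Stability.** Fix the Poisson process, and let $\overline F,\overline F'$ come from two samples that differ in one observation. Only one group is affected. By (9) and Lemma 2(i),

$$
\|\overline F-\overline F'\|\le\Delta=2\sqrt{L+1}/K.
$$

Choose $C_1$ so large that $\Delta/\sigma\le\varepsilon/\sqrt{8\log(2/\delta)}$. The definition of $\sigma$ allows this with $C_1$ depending only on $L$.

Let $E$ be the set of indices at which $\overline F$ or $\overline F'$ exceeds $3/8$. No index outside $E$ can be released from either sample, and $|E|\le11M\le11n$. The probability that $\overline Z_\ell\ne Z_\ell$ for some $\ell\in E$ is at most

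$$
22n\exp[-1/(128\sigma^2)]=0.11\,\delta.
$$

Consider the Gaussian vectors $\overline F+Z$ and $\overline F'+Z$ restricted to $E$. Under the first law, their log-likelihood ratio is normal with variance $v\le\Delta^2/\sigma^2$ and mean $v/2\le\varepsilon/2$. It exceeds $\varepsilon$ with probability at most $e^{-\varepsilon^2/(8v)}\le\delta/2$.

The law of $\widehat I$ therefore satisfies (1) with additive error at most $[0.5+0.11(1+e)]\delta\le\delta$. Decoding uses the data only through $\widehat I$, so $\widetilde s_{M,m}$ is stable.

**Coupling with the model.** Define $c_*$ by $\sqrt{2ac_*}=1/(1024L)$. Couple each observed block optimally with an ideal block of density $(t^*)^{\otimes m}$, independently across blocks. Let $U$ be the number of failed couplings. By (2) and the Cauchy–Schwarz inequality,

$$
\mathbb EU\le\sqrt{2KB\cdot c_*KM}=\frac{KM}{1024L}.
$$

By (3), outside an event of probability $e^{-KM/(512L)}$,

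$$
U\le KM/(256L). \tag{10}
$$

Write $G^*=G(t^*)$. By the Poisson tail bounds, outside an event of probability $2e^{-M/32}$,

$$
3M/4\le|G^*|\le2M. \tag{11}
$$

**The ideal groups.** Put $\rho=M/256$. Call an ideal group $Y^\circ$ *good* if

$$
|G(\widehat s(Y_T^\circ))\triangle G^*|\le\rho\quad\text{for every }T\text{ of size }B-k.
$$

Fix $T$ and apply (4) with $\xi=M$. Since $B-k\ge B/2$, outside an event of probability $e^{-M}$ we have $h^2(t^*,\widehat s(Y_T^\circ))\le4\kappa/(am)$. Given such data, the size of the symmetric difference is Poisson with mean at most $M\sqrt{32\kappa/a}\le2^{-10}M$. By (3), it exceeds $\rho$ with probability at most $e^{-M/512}$.

The number of sets $T$ is

$$
\binom Bk\le(eab)^{M/b}\le e^{M/1024}.
$$

A group therefore fails to be good with probability at most $2e^{-M/1024}$. By Markov's inequality, outside an event of probability $2^{10}e^{-M/1024}$,

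$$
\text{the proportion of groups that are not good is at most }2^{-9}. \tag{12}
$$

**Accuracy of the encoding.** Suppose that (10), (11) and (12) hold, and let $Y^\circ$ be good. Taking $J=\{1,\dots,B\}$ in (8) gives $\phi_{Y^\circ}(G^*)\le\rho$.

Now let $I\in\mathcal V$ and consider any $J$. If $|J|\ge B-k$, the maximum in (8) is at least $|I\triangle G^*|-\rho$. If $|J|<B-k$, the first term in (8) is at least $Lk=4M\ge|I\triangle G^*|$. Hence $\phi_{Y^\circ}(I)\ge|I\triangle G^*|-\rho$.

If the observed group $Y$ differs from $Y^\circ$ in at most $u$ blocks, (9) shows that $\phi_Y$ satisfies the same two inequalities with $\rho+Lu$ in place of $\rho$. Lemma 2(ii) gives

$$
\|F(\phi_Y)-\mathbf 1_{G^*}\|^2\le2\rho+2Lu+1.
$$

For any other group, the left-hand side is at most $4M$. By convexity, and since $M\ge b\ge128$,

$$
\|\overline F-\mathbf 1_{G^*}\|^2\le2\rho+\frac{2LU}K+1+2^{-9}\cdot4M\le\frac M{32}.
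$$

At each index of $\widehat I\triangle G^*$, the vectors $\overline F$ and $\mathbf 1_{G^*}$ differ by at least $3/8$. Consequently,

$$
|\widehat I\triangle G^*|\le\frac{64}9\cdot\frac M{32}\le\frac M4. \tag{13}
$$

**Accuracy of the decoding.** Apply (4) with $p=Mm/4$ and $\xi=2M$. The expected number of sets $T\subset G^*$ of size $M/4$ with $h(t^*,\widehat s[T])>r$ is at most

$$
\mathbb E\binom{|G^*|}{M/4}\,e^{-2M}=\frac{M^{M/4}}{(M/4)!}\,e^{-2M}\le e^{-M}.
$$

Suppose that there is no such set. By (11) and (13), $\widehat I\cap G^*$ has at least $M/2$ elements, so a coherent set exists. By (13) again, every coherent set contains at least $M/4$ elements of $G^*$. One of its densities $\widehat s[T]$ is then within $r$ of $t^*$, and all of them are within $3r$.

Finally, $9r^2=108\kappa/m$, and the exceptional probabilities add up to at most $2^{11}e^{-c_*M}$. ∎

### 6.4. Conclusion

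Fix the permutation. A changed observation belongs either to one portion or to the final sample. In the first case, (1) follows from Proposition 3. In the second, it follows from Lemma 1, conditionally on the list. Averaging over the permutation proves stability.

Fix $\xi>0$ and $t^*\in\overline S$. Write $D^*=\overline D$ for Theorem 1 and $D^*=D(t^*)$ for Theorem 2, assuming it to be finite. Let $M$ be the smallest power of two with $M\ge C_2(D^*+\xi)$, where $C_2\ge b$ depends only on $\kappa$ and is so large that

$$
(2^{11}+1)e^{-c_*M/2}\le e^{-\xi}/2.
$$

For Theorem 1, this defines $\mathcal Q=\{M\}$. Put

$$
R^2=h^2(\mathbf s,t^*)+q(D^*+\xi)/N.
$$

Let $m$ be the largest power of two satisfying

$$
KaMm\le n/(4q)\qquad\text{and}\qquad4am\,h^2(\mathbf s,t^*)\le c_*.
$$

If there is none, then $CR^2\ge1$ for a suitable $C$, and the bound $h^2(\mathbf s,\widetilde s)\le CR^2$ is trivial. Otherwise $(M,m)$ is admissible, and the maximality of $m$ gives $1/m\le CR^2$.

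The sum of the $h^2(s_i,t^*)$ over the portion allotted to $(M,m)$ has mean at most $c_*KM/4$ with respect to the permutation. By (3), it exceeds $c_*KM$ with probability at most $e^{-c_*M/2}$. Given the permutation, the observations are independent and Proposition 3 applies. With probability at least $1-e^{-\xi}/2$, the density $u=\widetilde s_{M,m}$ thus satisfies

$$
h^2(t^*,u)\le CR^2.
$$

Condition on the permutation and the list, and apply Lemma 1 with $z=\xi+\log4$. Since $n'\ge n/2$, the average of $h^2(s_i,u)$ over the final sample is at most

$$
4h^2(\mathbf s,t^*)+2h^2(t^*,u)\le CR^2.
$$

The weights add up to at most $n/(2Ka)$, so $W\le n/(Km)$. Since $\varepsilon K\ge1$ and $\varepsilon n\ge N$,

$$
\frac{\log W}{\varepsilon n}\le\frac1m\le CR^2,\qquad\frac z{\varepsilon n}\le CR^2.
$$

Lemma 1 gives $h^2(u,\widetilde s)\le CR^2$ outside a further event of probability $e^{-\xi}/2$. By the triangle inequality,

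$$
\mathbb P[h^2(\mathbf s,\widetilde s)>CR^2]\le e^{-\xi}.
$$

It remains to choose $t^*$ so that $R^2$ is within a factor 2 of its infimum. We have $q=1$ for Theorem 1 and $q\le2\log(en)$ for Theorem 2. ∎

## 7. Proof of Theorem 3

**Part (i).** We first show that, for a positive function $f$ on $\mathscr X$ with $\sup f\le e\inf f$,

$$
\int\sqrt f\,dP_t\le e^{6h^2(t,u)}\Big(\int f\,dP_u\Big)^{1/2}. \tag{14}
$$

Normalize so that $\int f\,dP_u=1$, and put $g=\sqrt f-1$. Then $g\le1$ and $\int g\,dP_u=-\frac12\int g^2dP_u$. Moreover,

$$
\int g\,dP_t=\int g\,dP_u+\int g(\sqrt t-\sqrt u)^2d\mu+2\int g\sqrt u\,(\sqrt t-\sqrt u)\,d\mu.
$$

The second term is at most $2h^2(t,u)$. The third is at most $\frac12\int g^2dP_u+4h^2(t,u)$. Hence $\int g\,dP_t\le6h^2(t,u)$, which proves (14).

Let $t\in S'\cap\mathscr B(u,R)$ and $f_t(x)=\pi_x(\mathscr B(t,r))$. This function is not identically zero, so by exact stability it is positive. It changes by a factor at most $e$ when one coordinate changes, and so do its partial integrals. Applying (14) to each coordinate in turn gives

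$$
\frac34\le\int\sqrt{f_t}\,dP_t^{\otimes n}\le e^{6nR^2}\Big(\int f_t\,dP_u^{\otimes n}\Big)^{1/2},
$$

where we also used $\sqrt{f_t}\ge f_t$. The balls $\mathscr B(t,r)$ are disjoint, so $\sum_tf_t\le1$. Their number is therefore at most $(16/9)e^{12nR^2}$.

**Part (ii).** By (6), $S'$ is finite. By maximality, it contains a point $u$ with $h(\mathbf s,u)\le h(\mathbf s,\overline S)+3r$. Put $\gamma=\beta n'/8\ge24n$. In Lemma 1, with equal weights,

$$
W=\int_0^\infty\gamma e^{-\gamma y}\,|S'\cap\mathscr B(u,\sqrt y)|\,dy\le\frac{2\gamma}{\gamma-12n}\le4.
$$

The lemma with $z=\xi+\log2$ and the triangle inequality give the result. ∎

## 8. Other proofs

### 8.1. Proof of Proposition 1

Let $\widehat s_p$ be the empirical distribution. Agrawal (2020) proves that, for a distribution with at most $d+1$ atoms,

$$
\mathbb E\exp\big[(p/2)\,\mathrm{KL}(\widehat s_p,t)\big]\le2^d.
$$

Since $h^2\le\mathrm{KL}/2$, Assumption 1 holds with $\kappa=1$ and $D=d$.

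The lower bound follows the usual argument for private histograms; see Balcer and Vadhan (2019). Put

$$
\ell=\lfloor\varepsilon^{-1}\log(\varepsilon/(4\delta))\rfloor,\qquad\alpha=\min\{1/d,\ \ell/(4n)\}.
$$

Our assumptions give $\ell\ge\log(n/\delta)/(6\varepsilon)$. Iterating (1) shows that, for samples differing in at most $\ell$ places,

$$
\pi_x(A)\le e^{\varepsilon\ell}\pi_{x'}(A)+1/4.
$$

Draw $\theta_1,\dots,\theta_d$ independently and uniformly from disjoint sets of $Q$ positive integers each. Let $t$ give mass $\alpha$ to each $\theta_j$ and the remaining mass to 0.

By Markov's inequality, $\theta_j$ appears more than $\ell$ times with probability at most $1/4$. Replacing its occurrences by 0 produces a sample independent of $\theta_j$. A distribution has at most $4/\alpha$ atoms of mass at least $\alpha/4$, so

$$
\mathbb P[\widetilde s(\theta_j)\ge\alpha/4]\le\frac12+\frac{4e^{\varepsilon\ell}}{\alpha Q}.
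$$

For $Q$ large, it follows that with probability at least $1/4$, at least $d/4$ of the atoms receive mass below $\alpha/4$. Each of them contributes at least $\alpha/8$ to $h^2(t,\widetilde s)$. Some value of $t$ therefore satisfies $\mathbb P[h^2(t,\widetilde s)\ge d\alpha/32]\ge1/4$. ∎

### 8.2. Proof of Proposition 2

For $\theta\in[0,1]^d$, let $Z$ have independent Bernoulli coordinates with means $\theta_i$. With probability $\eta=d^{-1/2}$, an observation reveals the whole of $Z$. Otherwise it reveals $(i,Z_i)$ for a uniformly chosen index $i$. Call its density $t_\theta$.

Estimate $\theta$ by the mean of the $T$ complete vectors in the sample, and arbitrarily if $T=0$. Given $T$, the expected squared Hellinger error for each Bernoulli coordinate is at most $1/(T+1)$. The risk is therefore at most

$$
\eta+\mathbb E\frac1{T+1}\le\eta+\frac1{n\eta}.
$$

For the lower bound we use the tracing method of Dwork et al. (2015). Write the draw as $t_{\widetilde\theta}$. Comparing total variation and Hellinger distances on the incomplete observations gives

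$$
\|\widetilde\theta-\theta\|_1\le2\sqrt2\,d\,h(t_\theta,t_{\widetilde\theta}).
$$

Let $O_j$ be the set of coordinates revealed by observation $j$, and put

$$
A_j=\sum_{i\in O_j}\widetilde\theta_i(Z_{ji}-\theta_i).
$$

Differentiating the likelihood yields

$$
\sum_j\mathbb E_\theta A_j=\sum_i\theta_i(1-\theta_i)\,\partial_i\mathbb E_\theta\widetilde\theta_i.
$$

Now let $\theta$ be uniform on $[0,1]^d$ and integrate by parts. We obtain

$$
\sum_j\mathbb EA_j=\sum_i\mathbb E[(2\theta_i-1)\widetilde\theta_i]\ge d\left(\frac16-2\sqrt2\,\mathbb Eh(t_\theta,t_{\widetilde\theta})\right).
$$

Define $A_j'$ like $A_j$, but with $\widetilde\theta$ drawn after observation $j$ has been replaced by an independent copy. Given $\theta$, this draw is independent of observation $j$, so

$$
\mathbb E|A_j'|\le\eta\sqrt d/2+1/2=1.
$$

Since $|A_j|\le|O_j|$, stability gives

$$
\mathbb EA_j\le e\,\mathbb E|A_j'|+\frac{\mathbb E|O_j|}d\le e+\frac34<\frac72.
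$$

If $n\le d/42$, these bounds force $\mathbb Eh(t_\theta,t_{\widetilde\theta})\ge1/(24\sqrt2)$. The maximal risk for $h^2$ is then at least $1/1152$. ∎
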